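\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newtheorem*{theoremA}{Theorem \ref{thm: valuation}}
\newtheorem*{theoremB}{Theorem \ref{thm: divided}}
\newtheorem*{theoremC}{Theorem \ref{thm: comparison}}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Bext}{\operatorname{Bext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}

\title[Butler Modules over Valuation Domains]{On the Complete Decomposability of Butler Modules over Valuation Domains}
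\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study Butler modules of arbitrary rank, that is, torsion-free modules $B$ with $\Bext^1(B,T)=0$ for every torsion module $T$.
We show in ZFC that every Butler module over a valuation domain is completely decomposable.
This removes the restriction to rank at most $\aleph_1$ from a theorem of Fuchs and Monari-Martinez.
Moreover, Butler modules are balanced-projective over every domain that has a nonzero divided prime whose localization is a valuation domain.
As an application, we classify the Butler modules over semilocal Pr\"ufer domains.
They are always $B_2$-modules, and the converse holds exactly when the domain is $h$-local.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

A module $B$ over an integral domain is a Baer module if $\Ext^1(B,T)=0$ for every torsion module $T$.
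Baer \cite{Baer} proved that countable abelian groups with this property are free, Griffith \cite{Griffith} removed the countability assumption, and Kaplansky \cite{Kaplansky} asked whether Baer modules are projective over every domain.
This was confirmed for valuation domains by Eklof and Fuchs \cite{EF}.
The general case was reduced to countably generated modules in \cite{EFS} and settled by Angeleri H\"ugel, Bazzoni, and Herbera \cite{ABH}.
This paper concerns the corresponding problem for balanced extensions.

A torsion-free module $B$ is a Butler module, or $B_1$-module, if an exact sequence $0\to T\to G\to B\to 0$ with $T$ torsion splits as soon as it splits over every rank one submodule of $B$.
Bican and Salce \cite{BS} introduced this condition for abelian groups to extend Butler's theory \cite{Butler} to infinite rank.
They also introduced $B_2$-groups, which are built by transfinitely adjoining finite sums of rank one groups.
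Every $B_2$-group is a $B_1$-group, and the converse holds up to cardinality $\aleph_1$ \cite{BS, DHR}.
In general, the converse holds under $V=L$ \cite{FMa} and consistently fails \cite{SS}.
So, in contrast with Baer's problem, ZFC does not determine the structure of Butler groups.

Over a valuation domain, the obvious Butler modules are the completely decomposable ones, i.e., the direct sums of rank one modules.
Fuchs and Monari-Martinez \cite{FMM} showed that there are no others of rank at most $\aleph_1$.
This left the question of whether every Butler module over a valuation domain is completely decomposable.
Rangaswamy \cite{Rangaswamy} approached Butler modules through a criterion for complete decomposability, and the subject is treated in \cite[Chapter XVI]{FS}.
We are not aware of an earlier answer for all ranks and all valuation domains.\footnote{We did not have access to the full texts of \cite{FMM} and \cite{Rangaswamy}. No result from either paper is used in our proofs.}
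We show that the answer is positive in ZFC.
We then go beyond valuation domains and determine the Butler modules over all semilocal Pr\"ufer domains.

The arguments of \cite{EF, EFS} proceed by induction on the size of the module and rely on Baer modules having projective dimension at most one.
No similar bound is available in advance for the balanced-projective dimension of a Butler module.
We instead follow the idea of Griffith \cite{Griffith} of reading off the structure of a module from the splitting of a specially built extension.
We use countably many balanced extensions, and the main new point is the choice of their torsion parts.
The elements that bound their coordinates are all taken from one set that is cofinal and well-ordered under divisibility.
This yields a finiteness property (Lemma \ref{lem: supports}) that does not depend on the Krull dimension of the ring or on how many generators its ideals need.

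\subsection*{Summary of Paper}
Section \ref{sec: prelims} collects what we need about balanced extensions and about finite sums of rank one modules.
In Section \ref{sec: valuation}, we solve the problem for valuation domains.

\begin{theoremA}
Let $R$ be a valuation domain. A torsion-free $R$-module is a Butler module if and only if it is completely decomposable.
\end{theoremA}

In Subsection \ref{sub: divided}, we extend this to a larger class of domains.
The class contains every Pr\"ufer domain with a nonzero prime in its Jacobson radical, and it puts no restriction on the quotient $R/P$.

\begin{theoremB}
Let $R$ be a domain with a nonzero prime ideal $P$ such that $R_P$ is a valuation domain and $P=PR_P$.
A torsion-free $R$-module is a Butler module if and only if it is balanced-projective.
\end{theoremB}

This leads to a classification of the Butler modules over semilocal Pr\"ufer domains (see Theorem \ref{thm: semilocal}), which we use to compare them with the $B_2$-modules and the balanced-projective modules.

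\begin{theoremC}
Let $R$ be a semilocal Pr\"ufer domain.
\begin{enumerate}
\item[$(1)$] Every Butler $R$-module is a $B_2$-module.
\item[$(2)$] Every $B_2$-module is a Butler module if and only if $R$ is $h$-local.
\item[$(3)$] Every Butler $R$-module is balanced-projective if and only if the Jacobson radical of $R$ contains a nonzero prime ideal.
\end{enumerate}
\end{theoremC}

By \cite{SS}, part (1) cannot be proved in ZFC without the hypothesis that $R$ is semilocal.

\section{Preliminaries and Basic Results}\label{sec: prelims}

This section fixes our terminology and records some elementary facts, with proofs.
Our general reference is \cite{FS}.
Throughout, $R$ is a commutative domain that is not a field, and $Q$ is its field of fractions.
Finite sets count as countable.

\subsection{Torsion-Free Modules}

We regard a torsion-free module $M$ as a submodule of the vector space $QM=Q\otimes_R M$, whose dimension is the \emph{rank} of $M$.
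Rank one modules are always understood to be torsion-free.
A submodule $A$ of $M$ is \emph{pure} if $M/A$ is torsion-free, i.e., if $A=M\cap QA$.
We write $\X(M)$ for the set of pure rank one submodules of $M$, which correspond to the lines in $QM$.
For a ring $R\subseteq R'\subseteq Q$, we write $R'M$ for the $R'$-span of $M$ in $QM$.
If $R'=S^{-1}R$, this is $S^{-1}M$.

A module is \emph{completely decomposable} if it is a (possibly empty) direct sum of rank one modules.
It is \emph{balanced-projective} if it is a direct summand of a completely decomposable module.
A torsion-free module is \emph{reduced} if it contains no nonzero $Q$-subspace.
Since $Q$-vector spaces are injective $R$-modules, every torsion-free module is the direct sum of a $Q$-vector space and a reduced module.

If $R$ is a valuation domain with maximal ideal $P$, then the submodules of a rank one module $J$ are linearly ordered by inclusion.
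In particular,
\begin{equation}\label{eq: cyclic}
y\in J\setminus PJ \quad\text{implies}\quad J=Ry. \tag{2.1}
\end{equation}
A domain is \emph{Pr\"ufer} if its localizations at maximal ideals are valuation domains.
In that case, the primes contained in a given maximal ideal form a chain.
A semilocal domain is \emph{$h$-local} if every nonzero prime lies in only one maximal ideal.

\begin{fact}\label{fact: divided}
If $R$ is a Pr\"ufer domain and $P$ is a prime contained in the Jacobson radical of $R$, then $P=PR_P$.
\end{fact}

\begin{proof}
Let $\m$ be a maximal ideal.
In the valuation domain $R_\m$, every $s\in R\setminus P$ divides every element of the prime $PR_\m$, and the quotient lies in $PR_\m$.
Hence $PR_P=PR_\m$, and so $PR_P=\bigcap_\m PR_\m=P$.
\end{proof}

\subsection{Balanced Extensions}

For a torsion-free module $B$ and any module $T$, let
\[
\Bext^1_R(B,T)=\ker\Bigl(\Ext^1_R(B,T)\longrightarrow\prod_{X\in\X(B)}\Ext^1_R(X,T)\Bigr).
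\]
An exact sequence $0\to T\to G\to B\to 0$ is \emph{balanced} if its class lies in $\Bext^1_R(B,T)$, i.e., if the inclusion of every $X\in\X(B)$ lifts to $G$.
A homomorphism from a rank one module to $B$ is zero or has its image in some $X\in\X(B)$.
So it is equivalent to ask that all such homomorphisms lift, and $\Bext^1_R$ is a subfunctor of $\Ext^1_R$ in both variables.

\begin{definition}
A torsion-free module $B$ is a \emph{Butler module} if $\Bext^1_R(B,T)=0$ for every torsion module $T$.
\end{definition}

Completely decomposable modules are Butler modules, and so are direct summands of Butler modules.
In particular, every balanced-projective module is a Butler module.
For any torsion-free $B$, the sum map gives a balanced sequence
\begin{equation}\label{eq: presentation}
0\longrightarrow \Omega B\longrightarrow\bigoplus_{X\in\X(B)}X\longrightarrow B\longrightarrow 0. \tag{2.2}
\end{equation}

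\begin{lemma}\label{lem: bounded}
Let $B$ be a Butler module.
If $rB\subseteq L\subseteq B$ for some free module $L$ and some nonzero $r\in R$, then $B$ is balanced-projective.
\end{lemma}

\begin{proof}
Let $K=\Omega B$, and let $\xi\in\Bext^1_R(B,K)$ be the class of \eqref{eq: presentation}.
Since $K$ is torsion-free, we have an exact sequence
\[
\Ext^1_R(B,K)\xrightarrow{\ r\ }\Ext^1_R(B,K)\longrightarrow\Ext^1_R(B,K/rK).
\]
The image of $\xi$ on the right lies in $\Bext^1_R(B,K/rK)=0$, so $\xi\in r\Ext^1_R(B,K)$.
Multiplication by $r$ on $B$ factors through $L$, so $r\Ext^1_R(B,K)=0$.
Therefore \eqref{eq: presentation} splits.
\end{proof}

\begin{lemma}\label{lem: localization}
Let $R'=S^{-1}R$ be a localization of $R$, $B$ be a torsion-free $R$-module, and $T$ be an $R'$-module.
Then $\Bext^1_R(B,T)\cong\Bext^1_{R'}(R'B,T)$.
In particular, if $B$ is a Butler $R$-module, then $R'B$ is a Butler $R'$-module.
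\end{lemma}

\begin{proof}
Flat base change gives an isomorphism $\Ext^1_R(B,T)\cong\Ext^1_{R'}(R'B,T)$ that is natural in $B$.
Moreover, $X\mapsto R'X$ is a bijection from $\X(B)$ to $\X(R'B)$.
Hence the isomorphism matches the two kernels that define $\Bext^1$.
\end{proof}

The next definition is the module version of the $B_2$-groups of \cite{BS}.

\begin{definition}
A torsion-free module $M$ is a \emph{$B_2$-module} if it is the union of a continuous well-ordered ascending chain of pure submodules $M_\alpha$ such that $M_0=0$ and each $M_{\alpha+1}$ is the sum of $M_\alpha$ and finitely many rank one submodules.
\end{definition}

\subsection{Finite Sums of Rank One Modules}

The following properties of valuation domains are standard (see \cite[Chapter XIV]{FS}).

\begin{fact}\label{fact: finite sums}
Let $R$ be a valuation domain.
\begin{enumerate}
\item[$(1)$] Let $A$ be a pure submodule of a torsion-free module $M$, and let $X_1,\dots,X_m$ be rank one submodules of $M$.
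Then $A+X_1+\dots+X_m=A\oplus\bigoplus_{k\in I}X_k$ for some $I\subseteq\{1,\dots,m\}$.
\item[$(2)$] Let $N$ be a pure submodule of a completely decomposable module $C$ of finite rank.
Then $N$ is completely decomposable and has a completely decomposable complement in $C$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Choose $I$ minimal such that $A+\sum_{k\in I}X_k$ is the whole sum.
Towards a contradiction, suppose this sum is not direct.
Then $a+\sum_{k\in I'}y_k=0$ for some $a\in A$, some nonempty $I'\subseteq I$, and some nonzero $y_k\in X_k$.
For $k\in I'$, write $X_k=J_ky_k$ with $J_k\subseteq Q$, and choose $l\in I'$ with $J_l$ smallest.
If $q\in J_l$, then $qy_k\in X_k$ for all $k\in I'$, and so $qa\in M\cap QA=A$.
Hence $X_l\subseteq A+\sum_{k\in I'\setminus\{l\}}X_k$, contradicting the minimality of $I$.

(2) We use induction on the rank of $C/N$.
If $N\neq C$, choose a nonzero linear map $\lambda:QC\to Q$ that vanishes on $N$.
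Write $C=X_1\oplus\dots\oplus X_m$ with each $X_k$ of rank one, and choose $l$ with $\lambda(X_l)$ largest.
Then $\lambda$ maps $X_l$ isomorphically onto $\lambda(C)$, so $C=X_l\oplus C'$ for $C'=C\cap\ker\lambda$.
As $C'\cong C/X_l$ is completely decomposable, the induction hypothesis applies to $N\subseteq C'$.
\end{proof}

\begin{lemma}\label{lem: countable step}
Let $R$ be a valuation domain and $A=A_0\subseteq A_1\subseteq\cdots$ be pure submodules of a torsion-free module $M$.
Suppose each $A_n$ is contained in the sum of $A$ and finitely many rank one submodules of $M$.
Then $A$ has a completely decomposable complement in $\bigcup_{n<\omega}A_n$.
\end{lemma}

\begin{proof}
Fix $n<\omega$.
By Fact \ref{fact: finite sums}(1), $A_{n+1}\subseteq A\oplus C$ for some completely decomposable $C\subseteq M$ of finite rank.
Then $A_i=A\oplus(A_i\cap C)$ for $i=n,n+1$, and both $A_n\cap C$ and $A_{n+1}\cap C$ are pure in $C$.
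Applying Fact \ref{fact: finite sums}(2) twice, we see that $A_{n+1}\cap C$ is completely decomposable and equals $(A_n\cap C)\oplus C_n$ for some completely decomposable $C_n$.
Thus $A_{n+1}=A_n\oplus C_n$, and $\bigoplus_{n<\omega}C_n$ is the desired complement.
\end{proof}

\section{Butler Modules over Valuation Domains}\label{sec: valuation}

In this section, $R$ is a valuation domain.
Subsection \ref{sub: supports} bounds the supports of homomorphisms into direct sums.
In Subsection \ref{sub: closed}, we use the Butler property to produce such homomorphisms, and from them a large family of well-behaved pure submodules.
Subsection \ref{sub: decomposability} deduces complete decomposability.

\subsection{Homomorphisms into Direct Sums}\label{sub: supports}

\begin{definition}
A \emph{scale} is a set $\Lambda\subseteq R\setminus\{0\}$ such that
\begin{enumerate}
\item[$(1)$] every nonzero element of $R$ divides some element of $\Lambda$, and
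\item[$(2)$] every nonempty subset of $\Lambda$ has an element that divides all of its elements.
\end{enumerate}
\end{definition}

The nonzero principal ideals of $R$ are linearly ordered by reverse inclusion, and every linear order has a well-ordered cofinal subset.
Choosing a generator for each ideal in such a subset gives a scale.
We fix a scale $\Lambda$ for the rest of the section.

\begin{lemma}\label{lem: supports}
Let $H$ be a torsion-free module and $f=(f_i)_{i\in I}:H\to\bigoplus_{i\in I}D_i$ be a homomorphism.
\begin{enumerate}
\item[$(1)$] If $H$ has countable rank, then $f_i=0$ for all but countably many $i\in I$.
\item[$(2)$] Suppose that, for each $i\in I$, the module $D_i$ is annihilated by a power of an element $u_i\in\Lambda$.
If $H$ has finite rank $n\geq 1$, then $u_i^nf_i=0$ for all but finitely many $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $H$ is a countable union of submodules of finite rank, we may assume that $H$ has finite rank, and we use induction on it.
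If $H$ has rank one, then of any two elements of $H$ one is a multiple of the other.
So the supports of the elements $f(h)$ form a chain of finite sets, and the union of such a chain is countable.
If $H$ has larger rank, choose $J\in\X(H)$.
For all $i$ outside a countable set, $f_i$ vanishes on $J$.
These $f_i$ define a homomorphism from $H/J$ to a direct sum, and the induction hypothesis applies.

(2) Suppose first that $n=1$.
We may assume that $I'=\{i\in I\mid f_i\neq 0\}$ is nonempty.
Since $\Lambda$ is a scale, there is some $l\in I'$ such that $u_l$ divides $u_i$ for every $i\in I'$.
A power of $u_l$ annihilates $D_l$ and $f_l\neq 0$, so $u_lH\neq H$.
Choose $y\in H\setminus u_lH$.
The submodules of $H$ form a chain, so $u_lH\subseteq Ry$.
If $i\in I'$ lies outside the finite support of $f(y)$, then
\[
u_if_i(H)\subseteq f_i(u_lH)\subseteq Rf_i(y)=0.
\]

Now let $n>1$ and choose $J\in\X(H)$.
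By the rank one case, there is a finite $I_0\subseteq I$ such that $u_if_i$ vanishes on $J$ for all $i\notin I_0$.
Hence $(u_if_i)_{i\notin I_0}$ induces a homomorphism $H/J\to\bigoplus_{i\notin I_0}D_i$.
By induction, $u_i^{n-1}(u_if_i)=0$ for all but finitely many $i\notin I_0$.
\end{proof}

\subsection{Closed Sets}\label{sub: closed}

Throughout this subsection, $B$ is a reduced Butler module.
Fix a basis $E$ of $QB$ with $E\subseteq B$, and let $L=\bigoplus_{e\in E}Re$.
For $E'\subseteq E$, we write $B[E']=B\cap QE'$, where $QE'$ is the $Q$-span of $E'$.
This is a pure submodule of $B$.
Each $X\in\X(B)$ is contained in $B[F]$ for some finite $F\subseteq E$.

Let $X\in\X(B)$.
Since $B$ is reduced, there is some $y\in QX\setminus X$, and then $X\subseteq Ry$.
Some nonzero multiple of $y$ lies in $L$, so we may choose
\[
u_X\in\Lambda\quad\text{such that}\quad u_XX\subseteq L.
\]
For $n\geq 1$, let
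\[
D_{n,X}=X/u_X^n(X\cap L)\qquad\text{and}\qquad D_n=\bigoplus_{X\in\X(B)}D_{n,X}.
\]
Observe that $u_X^{n+1}$ annihilates $D_{n,X}$.
The inclusions $X\subseteq B$ induce a surjection $\pi_n:D_n\to B/L$.
If $x\in X$ and $u_X^nx\in u_X^n(X\cap L)$, then $x\in L$ because $B$ is torsion-free.
In other words,
\begin{equation}\label{eq: negligible}
\pi_n(d)=0\quad\text{whenever } d\in D_{n,X}\text{ and } u_X^nd=0. \tag{3.1}
\end{equation}

The next lemma is our only use of the Butler property of $B$.

\begin{lemma}\label{lem: sigma}
For every $n\geq 1$, there is a homomorphism $\sigma_n=(\sigma_{n,X})_{X\in\X(B)}:B\to D_n$ such that $\pi_n\sigma_n(b)=b+L$ for all $b\in B$.
\end{lemma}

\begin{proof}
Let $G=\{(b,d)\in B\oplus D_n\mid\pi_n(d)=b+L\}$.
The projection $G\to B$ is surjective, and its kernel is isomorphic to the torsion module $\ker\pi_n$.
For $X\in\X(B)$, the map $x\mapsto(x,\,x+u_X^n(X\cap L))$ lifts the inclusion of $X$ to $G$.
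Thus $0\to\ker\pi_n\to G\to B\to 0$ is balanced, and so it splits.
The second coordinate of a splitting is the required $\sigma_n$.
\end{proof}

We fix such a map $\sigma_n$ for each $n\geq 1$.

\begin{definition}
A set $E'\subseteq E$ is \emph{closed} if $\sigma_{n,X}(B[E'])=0$ for every $n\geq 1$ and every $X\in\X(B)$ that is not contained in $B[E']$.
\end{definition}

If $E'$ is closed, $A=B[E']$, and $\Y=\{X\in\X(B)\mid X\not\subseteq A\}$, then the maps $\sigma_{n,X}$ for $X\in\Y$ induce homomorphisms
\begin{equation}\label{eq: induced}
\overline{\sigma}_n:B/A\longrightarrow\bigoplus_{X\in\Y}D_{n,X}. \tag{3.2}
\end{equation}
We first show that there are many closed sets.
In the terminology of \cite{FMD}, the corresponding submodules form a $G^*(\aleph_0)$-family.

\begin{lemma}\label{lem: many closed}
The empty set is closed, and the union of a chain of closed sets is closed.
Moreover, if $E'$ is closed and $e\in E$, then there is a closed set $E''\supseteq E'\cup\{e\}$ such that $E''\setminus E'$ is countable.
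\end{lemma}

\begin{proof}
The first sentence holds because $B[\varnothing]=0$ and $B[\,\cdot\,]$ preserves unions of chains.
For the second, let $A$ and $\Y$ be as in \eqref{eq: induced}.
We build sets $E'\cup\{e\}=E_0\subseteq E_1\subseteq\cdots\subseteq E$ such that, for every $k<\omega$,
\begin{enumerate}
\item $E_k\setminus E'$ is countable, and
\item if $X\in\Y$ and $\sigma_{n,X}(B[E_k])\neq 0$ for some $n$, then $X\subseteq B[E_{k+1}]$.
\end{enumerate}
Given such sets, let $E''=\bigcup_{k<\omega}E_k$.
If $X\not\subseteq B[E'']$, then $X\in\Y$, and by Condition (2) every $\sigma_{n,X}$ vanishes on every $B[E_k]$.
So $E''$ is closed.

To carry out the construction, suppose $E_k$ is given.
The module $B[E_k]/A$ is torsion-free of countable rank.
Applying Lemma \ref{lem: supports}(1) to the restriction of each $\overline{\sigma}_n$, we see that Condition (2) concerns only countably many $X$.
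Each of them lies in $B[F]$ for a finite $F\subseteq E$, and we obtain $E_{k+1}$ by adding these sets $F$ to $E_k$.
\end{proof}

The following is the key property of closed sets.

\begin{lemma}\label{lem: key}
Let $E'$ be closed and $F\subseteq E\setminus E'$ be finite.
Then $B[E'\cup F]$ is contained in the sum of $B[E']$ and finitely many rank one submodules of $B$.
\end{lemma}

\begin{proof}
We may assume that $n=|F|\geq 1$.
Let $A$ and $\Y$ be as in \eqref{eq: induced}, and let $A'=B[E'\cup F]$.
Then $A'/A$ is torsion-free of rank $n$.
By Lemma \ref{lem: supports}(2), applied to the restriction of $\overline{\sigma}_n$ to $A'/A$, there is a finite set $\Y_0\subseteq\Y$ such that
\[
u_X^n\sigma_{n,X}(A')=0\quad\text{for all } X\in\Y\setminus\Y_0.
\]
Choose a finite $F'\subseteq E$ with $F\subseteq F'$ and $X\subseteq B[F']$ for every $X\in\Y_0$.

Let $b\in A'$.
By Lemma \ref{lem: sigma}, we have
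\[
b+L=\sum_{X\in\X(B)}\pi_n(\sigma_{n,X}(b)).
\]
The terms with $X\notin\Y$ lie in $(A+L)/L$, and the terms with $X\in\Y\setminus\Y_0$ vanish by \eqref{eq: negligible}.
Hence $b=a+x+z$ for some $a\in A$, $x\in\sum_{X\in\Y_0}X$, and $z\in L$.
Since $b$, $a$, and $x$ lie in $Q(E'\cup F')$, so does $z$.
As $z\in L$, it is an $R$-linear combination of $E'\cup F'$.
Therefore
\[
A'\subseteq A+\sum_{X\in\Y_0}X+\sum_{e\in F'}Re. \qedhere
\]
\end{proof}

\subsection{Complete Decomposability}\label{sub: decomposability}

\begin{theorem}\label{thm: valuation}
Let $R$ be a valuation domain. A torsion-free $R$-module is a Butler module if and only if it is completely decomposable.
\end{theorem}

\begin{proof}
\noindent\underline{Sufficiency:} This holds over any domain.

\noindent\underline{Necessity:} Let $B$ be a Butler module.
Vector spaces over $Q$ are completely decomposable and summands of Butler modules are Butler modules, so we may assume that $B$ is reduced.
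We use the notation of Subsection \ref{sub: closed}.
By Lemma \ref{lem: many closed}, there is a continuous ascending chain $\{E_\alpha\mid\alpha\leq\delta\}$ of closed sets such that $E_0=\varnothing$, $E_\delta=E$, and $E_{\alpha+1}\setminus E_\alpha$ is countable for every $\alpha<\delta$.

Fix $\alpha<\delta$, and write $E_{\alpha+1}\setminus E_\alpha$ as the union of finite sets $\varnothing=F_0\subseteq F_1\subseteq\cdots$.
By Lemma \ref{lem: key}, the pure submodules $A_n=B[E_\alpha\cup F_n]$ of $B$ satisfy the hypothesis of Lemma \ref{lem: countable step}.
Hence $B[E_{\alpha+1}]=B[E_\alpha]\oplus C_\alpha$ for some completely decomposable $C_\alpha$.
The chain of the modules $B[E_\alpha]$ is continuous, so $B=\bigoplus_{\alpha<\delta}C_\alpha$.
\end{proof}

\begin{remark}
Suppose that $B$ is a torsion-free Baer module.
Then the sequences in Lemma \ref{lem: sigma} split whether or not they are balanced, and the argument can be run with the nonzero cyclic submodules of $B$ in place of $\X(B)$.
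It then shows that $B$ is free.
This recovers the theorem of Eklof and Fuchs \cite{EF} without stationary sets or singular compactness.
\end{remark}

Recall that $\Bext^{n+1}_R(B,T)=\Bext^1_R(\Omega^nB,T)$, where $\Omega$ is as in \eqref{eq: presentation}, and that $B$ has \emph{balanced-projective dimension} at most $n$ if $\Omega^nB$ is balanced-projective.
Applying Theorem \ref{thm: valuation} to $\Omega^nB$ shows that torsion modules detect this dimension.

\begin{corollary}
Let $R$ be a valuation domain and $n<\omega$.
A torsion-free module $B$ has balanced-projective dimension at most $n$ if and only if $\Bext^{n+1}_R(B,T)=0$ for every torsion module $T$.
\end{corollary}

Lemma \ref{lem: localization} and Theorem \ref{thm: valuation} also determine the local structure of Butler modules over any Pr\"ufer domain.

\begin{corollary}\label{cor: local structure}
If $B$ is a Butler module over a Pr\"ufer domain, then $B_\m$ is completely decomposable for every maximal ideal $\m$.
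\end{corollary}

\section{Butler Modules over More General Domains}\label{sec: pruefer}

In Subsection \ref{sub: divided}, we treat domains that have a nonzero divided prime whose localization is a valuation domain.
Subsection \ref{sub: semilocal} describes the Butler modules and the $B_2$-modules over a semilocal Pr\"ufer domain, and Subsection \ref{sub: comparison} determines when these classes agree.

\subsection{Domains with a Divided Prime}\label{sub: divided}

A prime $P$ is \emph{divided} if $P=PR_P$.

\begin{theorem}\label{thm: divided}
Let $R$ be a domain with a nonzero prime ideal $P$ such that $R_P$ is a valuation domain and $P=PR_P$.
A torsion-free $R$-module is a Butler module if and only if it is balanced-projective.
\end{theorem}

\begin{proof}
Only the forward implication needs proof.
Let $B$ be a Butler module and $W=R_P$, so that $P$ is the maximal ideal of $W$.
By Lemma \ref{lem: localization} and Theorem \ref{thm: valuation}, $WB$ is a direct sum of rank one $W$-modules $Y_i$.
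Let $Y$ be the sum of those $Y_i$ with $PY_i=Y_i$, and let $F$ be the sum of the others.
By \eqref{eq: cyclic}, $F$ is a free $W$-module.

Since $P(WB)=PB\subseteq B$, we have $Y\subseteq B$ and $PF\subseteq B$.
Hence $B=Y\oplus B'$, where $B'=B\cap F$ satisfies $PF\subseteq B'\subseteq F$.
The module $Y$ is completely decomposable over $R$, so it remains to show that the Butler module $B'$ is balanced-projective.

Choose a nonzero $c\in P$ and a $W$-basis $\{y_j\}$ of $F$, and let $L=\bigoplus_jRcy_j$.
Then $L\subseteq PF\subseteq B'$.
Moreover, $cW\subseteq P\subseteq R$ gives $c^2B'\subseteq c^2F\subseteq L$.
Thus $B'$ is balanced-projective by Lemma \ref{lem: bounded}.
\end{proof}

Together with Fact \ref{fact: divided}, this gives the following.

\begin{corollary}\label{cor: radical}
Let $R$ be a Pr\"ufer domain whose Jacobson radical contains a nonzero prime ideal.
Then the Butler $R$-modules are exactly the balanced-projective ones.
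\end{corollary}

\begin{remark}
If $D$ is any domain with field of fractions $k$, then Theorem \ref{thm: divided} applies to $R=D+xk[[x]]$ with $P=xk[[x]]$.
In particular, ZFC determines the Butler modules over $\mathbb{Z}+x\mathbb{Q}[[x]]$, although it does not determine them over the quotient ring $\mathbb{Z}$.
\end{remark}

\subsection{Semilocal Pr\"ufer Domains}\label{sub: semilocal}

Let $R$ be a semilocal Pr\"ufer domain.
For maximal ideals $\m$ and $\m'$, write $\m\sim\m'$ if $\m\cap\m'$ contains a nonzero prime.
The primes below a maximal ideal form a chain, so $\sim$ is an equivalence relation, and the members of each class contain a common nonzero prime.
Let $\M_1,\dots,\M_t$ be the classes, and let $R_j$ be the localization of $R$ at the complement of $\bigcup\M_j$.
By prime avoidance, the primes of $R_j$ correspond to the primes of $R$ contained in some member of $\M_j$.
Thus each $R_j$ satisfies the hypothesis of Corollary \ref{cor: radical}.
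Observe that $R$ is $h$-local if and only if every class is a singleton, and that the Jacobson radical of $R$ contains a nonzero prime if and only if $t=1$.

\begin{theorem}\label{thm: semilocal}
Let $R$ be a semilocal Pr\"ufer domain.
A torsion-free $R$-module $B$ is a Butler module if and only if $R_jB$ is a balanced-projective $R_j$-module for every $j\leq t$.
\end{theorem}

\begin{proof}
\noindent\underline{Necessity:} This follows from Lemma \ref{lem: localization} and Corollary \ref{cor: radical}.

\noindent\underline{Sufficiency:} Let $T$ be a torsion module, and let $T_j=R_j\otimes_RT$.
We use the familiar fact that the natural map $T\to\bigoplus_{j\leq t}T_j$ is an isomorphism.
To see this, localize at $\m\in\M_i$.
We have $(R_i)_\m=R_\m$, so $(T_i)_\m=T_\m$.
For $j\neq i$, the ring $(R_j)_\m$ has no nonzero primes, so it equals $Q$ and $(T_j)_\m=0$.
Now Lemma \ref{lem: localization} gives
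\[
\Bext^1_R(B,T)\cong\bigoplus_{j\leq t}\Bext^1_{R_j}(R_jB,T_j)=0. \qedhere
\]
\end{proof}

The $B_2$-modules are determined by their localizations at single maximal ideals.

\begin{prop}\label{prop: B2}
Let $R$ be a semilocal Pr\"ufer domain.
A torsion-free $R$-module $M$ is a $B_2$-module if and only if $M_\m$ is a completely decomposable $R_\m$-module for every maximal ideal $\m$.
\end{prop}

\begin{proof}
\noindent\underline{Necessity:} Localize at $\m$ a chain witnessing that $M$ is a $B_2$-module.
By Fact \ref{fact: finite sums}(1), each link of the new chain has a completely decomposable complement in the next one.
So $M_\m$ is completely decomposable.

\noindent\underline{Sufficiency:} For each $\m$, fix a decomposition $M_\m=\bigoplus_{i}Y_{\m,i}$ into rank one $R_\m$-modules.
Call a subspace $U$ of $QM$ \emph{adapted} if, for every $\m$, it is the $Q$-span of some of the modules $Y_{\m,i}$.
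The zero subspace is adapted, and so is the union of a chain of adapted subspaces.

Let $U$ be adapted and $v\in QM$, and put $U_0=U+Qv$.
Suppose $U_k\supseteq U$ is defined and $U_k/U$ is finite-dimensional.
For each $\m$, choose finitely many $Y_{\m,i}$ whose span, together with $U$, contains $U_k$.
Let $U_{k+1}$ be spanned by $U$ and all the chosen modules.
As there are finitely many maximal ideals, $U_{k+1}/U$ is finite-dimensional.
The union $\bigcup_{k<\omega}U_k$ is adapted and contains $v$.
Iterating this transfinitely, we obtain a continuous chain of subspaces $V_\alpha$ from $0$ to $QM$ such that each $V_{\alpha+1}$ is finite-dimensional over some adapted subspace $U\subseteq V_\alpha$.

We claim that the pure submodules $M_\alpha=M\cap V_\alpha$ witness that $M$ is a $B_2$-module.
Fix $\alpha$, and let $U$ be as above.
For each $\m$, there is a finite direct sum $Y_\m$ of modules $Y_{\m,i}$ not contained in $U$ such that $V_{\alpha+1}\subseteq U\oplus QY_\m$.
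Then
\[
(M_{\alpha+1})_\m=M_\m\cap V_{\alpha+1}=(M_\m\cap U)\oplus(Y_\m\cap V_{\alpha+1}).
\]
By Fact \ref{fact: finite sums}(2), $Y_\m\cap V_{\alpha+1}$ is a direct sum of finitely many rank one modules $Z_{\m,k}$.
Let $X_{\m,k}=M\cap QZ_{\m,k}$.
Then $X_{\m,k}\subseteq M_{\alpha+1}$ and $Z_{\m,k}\subseteq(X_{\m,k})_\m$.
So the inclusion $M_\alpha+\sum_{\m,k}X_{\m,k}\subseteq M_{\alpha+1}$ becomes an equality at every maximal ideal, and hence it is an equality.
\end{proof}

\subsection{Comparison of the Classes}\label{sub: comparison}

A single construction separates the classes in all the remaining cases.

\begin{lemma}\label{lem: example}
Over a Pr\"ufer domain with exactly two maximal ideals, there is a $B_2$-module that is not balanced-projective.
\end{lemma}

\begin{proof}
Let $\m_1,\m_2$ be the maximal ideals and $W_i=R_{\m_i}$.
Let $P$ be the largest prime contained in $\m_1\cap\m_2$ (possibly zero), and let $W=R_P$.
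Then
\[
(W_1)_{\m_2}=(W_2)_{\m_1}=W\qquad\text{and}\qquad W\neq W_1,W_2.
\]
By Fact \ref{fact: divided}, $P$ is the maximal ideal of $W$.
Let $k=W/P$ be the residue field.

Choose an exact sequence of $R$-modules $0\to K\to F\to W\to 0$ with $F$ free, and let
\[
B=(F\oplus W_1K\oplus W_2K)/\{(x,-x,-x)\mid x\in K\}.
\]
The map $F\to W$ induces a surjection $\varepsilon:B\to W$ with kernel $W_1K\oplus W_2K$.
In particular, $B$ is torsion-free.
After localizing at $\m_1$, the relations eliminate the summand $W_1K$, and we obtain
\begin{equation}\label{eq: local}
B_{\m_1}\cong W_1F\oplus WK, \tag{4.1}
\end{equation}
where the localization of $\varepsilon$ vanishes on $WK$.
The sequence $0\to WK\to WF\to W\to 0$ splits, so $WK$ is projective, and hence free, over the local ring $W$.
Thus $B_{\m_1}$ is completely decomposable, and by symmetry so is $B_{\m_2}$.
By Proposition \ref{prop: B2}, $B$ is a $B_2$-module.

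For an $R$-module $M$, let $\tau(M)$ be the sum of the images of all homomorphisms $W_1\to M$ and $W_2\to M$.
Let $\Phi(M)=M/\tau(M)$.
Then $\Phi$ is an additive functor that commutes with direct sums.
We have $\tau(M)=M$ if $M$ is a $W_1$-module or a $W_2$-module.
Also $PM\subseteq\tau(M)$ for every $M$, because $w\mapsto(cw)x$ is a homomorphism $W_1\to M$ for all $c\in P$ and $x\in M$.
We show that $\Phi(B)\cong k$ and that $\Hom_R(k,\Phi(J))=0$ for every rank one module $J$.
It follows that $B$ is not a summand of a direct sum of rank one modules.

\noindent\underline{The module $\Phi(B)$:} We have $\varepsilon^{-1}(P)=PB+\ker\varepsilon\subseteq\tau(B)$.
Conversely, let $g:W_2\to B$ be a homomorphism.
Localizing at $\m_1$ and projecting in \eqref{eq: local}, we get a homomorphism from $W$ to the free $W_1$-module $W_1F$.
Each of its coordinates is multiplication by some $q\in W_1$ with $qW\subseteq W_1$.
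Since $W\neq W_1$, such a $q$ is not a unit of $W$, and so $qW\subseteq P$.
Hence $\varepsilon g(W_2)\subseteq P$.
The argument for homomorphisms $W_1\to B$ is symmetric.
Therefore $\tau(B)=\varepsilon^{-1}(P)$ and $\Phi(B)\cong k$.

\noindent\underline{The modules $\Phi(J)$:} Let $J\subseteq Q$ be nonzero, and note that $PJ=P(WJ)$ is a $W$-module.
Suppose first that $\tau(J)\neq PJ$.
Without loss of generality, $W_1y\subseteq J$ for some $y\notin PJ$.
By \eqref{eq: cyclic}, $WJ=Wy$, and so $J_{\m_2}\supseteq Wy\supseteq J_{\m_1}$.
Hence $J=J_{\m_1}\cap J_{\m_2}=J_{\m_1}$ is a $W_1$-module, and $\Phi(J)=0$.

Suppose now that $\tau(J)=PJ$.
Then $\Phi(J)=J/PJ$ is contained in $WJ/PJ$, which is a $k$-vector space of dimension at most one by \eqref{eq: cyclic}.
A nonzero homomorphism $k\to\Phi(J)$ would be a $k$-linear map onto $WJ/PJ$.
This would give $J=WJ$ and so $\Phi(J)=0$, a contradiction.
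\end{proof}

\begin{theorem}\label{thm: comparison}
Let $R$ be a semilocal Pr\"ufer domain.
\begin{enumerate}
\item[$(1)$] Every Butler $R$-module is a $B_2$-module.
\item[$(2)$] Every $B_2$-module is a Butler module if and only if $R$ is $h$-local.
\item[$(3)$] Every Butler $R$-module is balanced-projective if and only if the Jacobson radical of $R$ contains a nonzero prime ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Corollary \ref{cor: local structure} and Proposition \ref{prop: B2}.
We prove (2) and (3) together.

\noindent\underline{Sufficiency:} If $R$ is $h$-local, then the rings $R_j$ are the localizations of $R$ at its maximal ideals.
So every $B_2$-module is a Butler module by Proposition \ref{prop: B2} and Theorem \ref{thm: semilocal}.
For (3), apply Corollary \ref{cor: radical}.

\noindent\underline{Necessity:} Given distinct maximal ideals $\m_1$ and $\m_2$, let $R'$ be the localization of $R$ at the complement of $\m_1\cup\m_2$.
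By Lemma \ref{lem: example}, there is a $B_2$-module $B$ over $R'$ that is not balanced-projective over $R'$.
The same chain shows that $B$ is a $B_2$-module over $R$.
It is not balanced-projective over $R$, since that property passes to localizations.

If $R$ is not $h$-local, choose $\m_1\sim\m_2$.
Then $B$ is not a Butler $R'$-module by Corollary \ref{cor: radical}, and so it is not a Butler $R$-module by Lemma \ref{lem: localization}.

If the Jacobson radical of $R$ contains no nonzero prime, choose $\m_1\not\sim\m_2$.
Each ring $R_jR'$ is then $R_{\m_1}$, $R_{\m_2}$, or $Q$.
So each $R_jB$ is $B_{\m_1}$, $B_{\m_2}$, or $QB$, and is completely decomposable by Proposition \ref{prop: B2}.
By Theorem \ref{thm: semilocal}, $B$ is a Butler $R$-module.
\end{proof}

\begin{remark}
Every $B_2$-group is a Butler group \cite{BS}.
Theorem \ref{thm: comparison}(2) shows that this implication fails for modules, already over Pr\"ufer domains with two maximal ideals.
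\end{remark}

One direction of Theorem \ref{thm: comparison}(3) holds for all Pr\"ufer domains by Corollary \ref{cor: radical}.
We do not know whether the other one does.

\begin{question}
Let $R$ be a Pr\"ufer domain over which every Butler module is balanced-projective.
Must the Jacobson radical of $R$ contain a nonzero prime ideal?
\end{question}

\end{document}
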